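# A short proof of the Bourgain–Brezis inequality on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chanillo, Van Schaftingen and Yung proved that, on an $m$-dimensional symmetric space of non-compact type, divergence-free $L^1$ vector fields act boundedly on $\dot W^{1,m}$. We give a proof of about one page. It uses one coordinate cube, one explicit formula, Rellich's theorem and an average over the isometry group. It does not assume the Euclidean inequality, and it uses no information about the geometry at infinity. It yields a stronger, localized estimate on every homogeneous Riemannian manifold with nondegenerate Ricci tensor.

## 1. Results and earlier work

Throughout, $\nabla$ is the Levi-Civita connection, $dV$ is the Riemannian measure, and $B(x,1)$ is the unit metric ball about $x$. Constants $C$ never depend on the vector fields.

**Theorem A** (Chanillo–Van Schaftingen–Yung [3]). *Let $M$ be a Riemannian globally symmetric space of non-compact type and dimension $m$, with any invariant metric. If $f$ is a smooth vector field with $\operatorname{div} f=0$ and $\phi$ is a smooth compactly supported vector field, then*
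$$
\Big|\int_M\langle f,\phi\rangle\,dV\Big|\le C\,\|f\|_{L^1(M)}\,\|\nabla\phi\|_{L^m(M)}. \tag{1}
$$

### Known proofs

On $\mathbb R^m$, inequality (1) is due to Bourgain and Brezis [1, 2]. Van Schaftingen [9] gave an elementary proof by slicing with hyperplanes.

The proof of Theorem A in [3] carries that slicing over to $M$. It uses a family of Iwasawa decompositions with uniform constants, a reduction to the Killing metric, computations in root spaces, Harish-Chandra's integration formulae, a decomposition lemma on a solvable group, and a Hardy inequality.

For real hyperbolic space, the same authors gave two other proofs in [4]. The one in Appendix A of [4] is the simplest earlier argument I know. It patches known Euclidean estimates with a partition of unity, and then removes a lower-order term by Hardy's inequality.

On compact manifolds, optimal Lorentz-space estimates were recently obtained by Goodman, Hernández and Spector [6], using heat propagators and an atomic decomposition of currents.

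### What is new

The main contribution is the proof in Section 2. At no extra cost, it gives the following statement.

**Theorem B.** *Let $M=G/K$, where $G$ is a connected Lie group and $K$ is a compact subgroup. Give $M$ a $G$-invariant Riemannian metric, let $m=\dim M\ge2$, and suppose that the Ricci tensor is nondegenerate. Then, for $f$ and $\phi$ as in Theorem A,*
$$
\Big|\int_M\langle f,\phi\rangle\,dV\Big|\le C\int_M |f(x)|\;\|\nabla\phi\|_{L^m(B(x,1))}\,dV(x). \tag{2}
$$

**Theorem B implies Theorem A.** Clearly (2) implies (1), so we only need to check the hypotheses.

A symmetric space has the form $G/K$, where $G$ is the identity component of its isometry group and $K$ is compact [7, Ch. IV, Theorem 3.3]. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ as usual, and identify $\mathfrak p$ with the tangent space at $o=eK$. For every invariant metric, the curvature at $o$ is $R(X,Y)Z=-[[X,Y],Z]$ [7, Ch. IV, Theorem 4.2]. For $Z\in\mathfrak p$, the map $\operatorname{ad}Z$ interchanges $\mathfrak k$ and $\mathfrak p$, so its square has the same trace on each. Hence
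$$
\operatorname{Ric}(Z,Z)=-\operatorname{tr}_{\mathfrak p}(\operatorname{ad}Z)^2=-\tfrac12\operatorname{tr}_{\mathfrak g}(\operatorname{ad}Z)^2 .
$$
The last trace is the Killing form, which is positive definite on $\mathfrak p$ by the definition of non-compact type. So the Ricci tensor is negative definite. ∎

## 2. Proof of Theorem B

Let $P=[0,1]^m$ and $Q=[0,2]^m$. Beyond calculus, we use two textbook facts:

- every Lie group has a right-invariant Haar measure;
- a bounded sequence in $W^{1,m}(Q)$ has a subsequence converging in $L^m(Q)$ (Rellich's theorem, [8, Theorem 6.3]).

### Step 1. On a cube, a $W^{1,m}$ one-form is exact up to a bounded error

In this step norms are Euclidean, and $D$ is the ordinary gradient.

**Lemma 1.** *For every $a\in C^1(Q)$ and $1\le i\le m$ there is $u\in C^1(P)$ such that*
$$
|u|+|a\,dx_i-du|\le (2+m^{3/2})\,\big\||a|+|Da|\big\|_{L^m(Q)}\qquad\text{on }P.
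$$

*Proof.* We may assume that $i=1$ and that the norm on the right equals $1$. Write $x=(t,y)\in\mathbb R\times\mathbb R^{m-1}$. For $(t,y)\in P$ and $0\le r\le1$, set
$$
E(t)=1+\int_{[0,2]^{m-1}}(|a|+|Da|)^m(t,z)\,dz,\qquad 
A(t,y,r)=\int_{[0,1]^{m-1}}a(t,y+rz)\,dz .
$$
Then $E$ is continuous, $E\ge1$, and $\int_0^1E\le2$. We average each slice at the scale $1/E(t)$ and integrate in $t$:
$$
\psi(t,y)=A\big(t,y,1/E(t)\big),\qquad u(t,y)=\int_0^t\psi(s,y)\,ds. \tag{3}
$$
Since $\psi$ and $D_y\psi$ are continuous, $u\in C^1(P)$.

By differentiation under the integral sign, both $|A|+|D_yA|$ and $m^{-1/2}|\partial_rA|$ are at most
$$
\int_{[0,1]^{m-1}}(|a|+|Da|)(t,y+rz)\,dz\;\le\;\big(r^{1-m}E(t)\big)^{1/m}\qquad(0<r\le1). \tag{4}
$$
The inequality in (4) is Hölder's inequality followed by the substitution $z\mapsto y+rz$.

At $r=1/E(t)$ this gives $|\psi|+|D_y\psi|\le E(t)$, and therefore
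$$
|u|+|D_yu|\le\int_0^1E\le2 .
$$
Since $A(t,y,0)=a(t,y)$ and $\partial_tu=\psi$, it also gives
$$
|a-\partial_tu|\le\int_0^{1/E(t)}|\partial_rA|\,dr\le \sqrt m\,E(t)^{1/m}\int_0^{1/E(t)}r^{\frac1m-1}\,dr=m^{3/2}.
$$
Adding the last two estimates proves the lemma. ∎

### Step 2. Curvature controls the lower-order term

Fix one coordinate chart whose image contains $Q$, and use it to regard $P\subset Q$ as subsets of $M$. Choose the chart so that $Q$ has Riemannian diameter less than $1$. On the compact set $Q$, the Euclidean and Riemannian norms and measures are comparable.

**Lemma 2.** *Every smooth vector field $\phi$ on $Q$ satisfies $\|\phi\|_{W^{1,m}(Q)}\le C\|\nabla\phi\|_{L^m(Q)}$. No boundary condition is required.*

*Proof.* In coordinates, $(\nabla_j\phi)^i=\partial_j\phi^i+\sum_k\Gamma^i_{jk}\phi^k$ with bounded $\Gamma^i_{jk}$. So it suffices to prove $\|\phi\|_{L^m(Q)}\le C\|\nabla\phi\|_{L^m(Q)}$.

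If this fails, there are fields $\phi_n$ with $\|\phi_n\|_{L^m(Q)}=1$ and $\|\nabla\phi_n\|_{L^m(Q)}\to0$. They are bounded in $W^{1,m}(Q)$. By Rellich's theorem, a subsequence converges in $L^m(Q)$ to a field $Z$ of norm $1$. In the sense of distributions on the interior of $Q$, we have $\nabla Z=0$, and hence
$$
R(\partial_i,\partial_j)Z=\nabla_i\nabla_jZ-\nabla_j\nabla_iZ=0 .
$$
Taking a trace gives $\operatorname{Ric}(\cdot,Z)=0$ almost everywhere. By nondegeneracy $Z=0$, a contradiction. ∎

### Step 3. Test against $f$ and average

On $Q$, write the one-form $\omega=\langle\phi,\cdot\rangle$ as $\sum_i a_i\,dx_i$. Apply Lemma 1 to each term, add the results, and use Lemma 2. This gives $u\in C^1(P)$ with
$$
|u|+|\omega-du|\le C\|\nabla\phi\|_{L^m(Q)}\qquad\text{on }P. \tag{5}
$$

Fix a smooth function $\chi\ge0$, not identically zero, with support in the interior of $P$. Since $\chi u\in C^1_c(M)$ and $\operatorname{div}f=0$, we have $\int_M d(\chi u)(f)\,dV=0$. Thus
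$$
\int_M\chi\,\langle f,\phi\rangle\,dV=\int_M\big(\chi\,(\omega-du)-u\,d\chi\big)(f)\,dV .
$$
Put $N(x)=\|\nabla\phi\|_{L^m(B(x,1))}$. Since $Q\subset B(x,1)$ for every $x\in Q$, estimate (5) gives
$$
\Big|\int_M\chi\,\langle f,\phi\rangle\,dV\Big|\le C\,\|\nabla\phi\|_{L^m(Q)}\int_Q|f|\,dV\le C\int_M\mathbf 1_Q\,|f|\,N\,dV .
$$

Apply this to the push-forwards of $f$ and $\phi$ by an isometry $g\in G$, and change variables. With the same constant $C$, we get
$$
\Big|\int_M\chi(gx)\,\langle f,\phi\rangle(x)\,dV(x)\Big|\le C\int_M\mathbf 1_Q(gx)\,|f(x)|\,N(x)\,dV(x). \tag{6}
$$

Let $dg$ be a right-invariant Haar measure on $G$. Because $G$ acts transitively, the numbers
$$
\alpha=\int_G\chi(gx)\,dg,\qquad \beta=\int_G\mathbf 1_Q(gx)\,dg
$$
do not depend on $x$. They are positive. They are also finite, since the compactness of $K$ makes $\{g: go\in Q\}$ compact, where $o=eK$. Integrating (6) over $G$ and using Fubini's theorem, we obtain
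$$
\alpha\,\Big|\int_M\langle f,\phi\rangle\,dV\Big|\le C\beta\int_M|f|\,N\,dV .
$$
This is (2). Theorems B and A are proved. ∎

## 3. Comparison with earlier proofs, and credit

None of the machinery of [3] listed in Section 1 is needed above. The closer comparison is with the patching proof for hyperbolic space in [4, Appendix A]. We share its plan of localizing and removing a lower-order term, and that proof could be adapted to other symmetric spaces. Written out in full, such an adaptation needs three ingredients, each of which is simplified here.

**The Euclidean inequality.** The patching proof takes this as an input. Its proof in [9] splits the test function on each hyperplane using Morrey's embedding, and applies the divergence theorem on a half-space. It then optimizes the splitting scale in terms of $f$ and applies Hölder's inequality across the hyperplanes. Patching also requires a variant of the inequality, since cutting off $f$ destroys the condition $\operatorname{div}f=0$.

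Here all of this is replaced by formula (3) and the single estimate (4). The idea of smoothing on slices is Van Schaftingen's. Lemma 1 is a constructive dual form of his argument, and (4) is the usual computation behind Morrey's inequality. The simplification comes from choosing the scale from $\phi$ alone. As a result, $f$ is never sliced or written in coordinates, and its divergence is used exactly once.

The existence of decompositions into an exact form and a bounded form is due to Bourgain and Brezis [1, 2]. For the equation $\operatorname{div}v=h$, explicit bounded solutions built from energies on lines were given by Cohen, DeVore and Tadmor [5].

**The Hardy inequality.** In [3] and [4], the lower-order term is removed by a global inequality. It rests on the exponential volume density and on a frame that is parallel along a family of geodesics. Lemma 2 replaces it with the textbook compactness proof of Poincaré's inequality on one cube. This works because $\phi$ is a vector field rather than a function: curvature rules out parallel fields, so there are no constants to subtract.

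**Uniform patching.** A single chart and Haar measure make uniformity automatic, so no covering or overlap bound is needed. Averaging a cutoff over a group is a standard device, and it is used on a solvable subgroup in [3, Section 3].

## 4. Remarks

1. **The estimate is local.** Non-compactness played no role. The Ricci computation in Section 1 shows that Theorem B also covers symmetric spaces of compact type, and products of the two types. Moreover, (2) and Hölder's inequality on unit balls give (1) with $\|\nabla\phi\|_{L^p(M)}$ on the right, for every $m\le p\le\infty$.

2. **The Euclidean inequality is a by-product.** Without Lemma 2, the proof gives
$$
\Big|\int_M\langle f,\phi\rangle\,dV\Big|\le C\|f\|_{L^1}\big(\|\nabla\phi\|_{L^m}+\|\phi\|_{L^m}\big)
$$
on every homogeneous Riemannian manifold $G/K$. On $\mathbb R^m$ the last term scales away, as in [4, Section 2]: replace $f$ and $\phi$ by $\varepsilon^{-m}f(\cdot/\varepsilon)$ and $\phi(\cdot/\varepsilon)$, and let $\varepsilon\to0$.

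3. **Homogeneity alone does not imply (1).** Let $v\neq0$ be a smooth, compactly supported, divergence-free field on $\mathbb R^2$. On $\mathbb R^2\times S^2$, where $m=4$, take $f=\phi=(v(\cdot/\lambda),0)$. As $\lambda\to\infty$, the left side of (1) is of order $\lambda^2$, while the right side is of order $\lambda^{3/2}$.
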